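\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Graphs on surfaces with the maximum number of induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\geq4$ and every surface we determine asymptotically the maximum number of induced $k$-cycles in an $n$-vertex graph which embeds in that surface. This answers a question of Savery to leading order. The leading constant depends on the surface only when $k=5$, and it is then governed by the largest complete graph that embeds. We also find exactly how fast the genus can grow with $n$ before these formulae fail. For even $k\geq6$ and large $n$ we determine the maximum up to an additive constant.
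\end{abstract}

\section{Introduction}

The problem of maximising the number of induced $k$-cycles in an $n$-vertex graph goes back to Pippenger and Golumbic \cite{PG}. Kr\'al', Norin, and Volec \cite{KNV} showed that for $k\geq5$ this number is at most $2n^k/k^k$. The problem has a different character when the graph must embed in a surface $\Sigma$, and we write $f_I(n,C_k,\Sigma)$ for the maximum under this restriction. Throughout, $k\geq4$ is fixed and $m=\floor{k/2}$.

Most previous work concerns the sphere, where the study of cycle counts was begun by Hakimi and Schmeichel \cite{HS}. For large $n$, Savery \cite{Sav45} found the maximum numbers of induced 4-cycles and 5-cycles in a planar graph. They are $\frac12n^2+O(n)$ and $\frac13n^2+O(n)$. The 5-cycle problem was solved independently by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora \cite{Ghosh}, who had earlier found its asymptotics.

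For longer cycles the basic example is the planar graph $F_{n,k}$, formed from $C_k$ by blowing up $m$ pairwise non-adjacent vertices as evenly as possible. It has $(1+o(1))(n/m)^m$ induced $k$-cycles. Savery conjectured that it is extremal among planar graphs for $k\geq6$, and proved this for $k=6$ in \cite{Sav6}. For even $k$ it is asymptotically extremal even if all $k$-cycles are counted, by work of Cox and Martin \cite{CM} and of Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu \cite{Lv}. That argument applies to any fixed surface.

Odd cycles are harder. The published upper bounds for odd $k\geq7$ come from the non-induced planar problem, studied by Heath, Martin, and Wells \cite{HMW} and by Liu and Wu \cite{LW}. Such bounds must lose a factor of at least $2m$, since a planar graph can have $(2m+o(1))(n/m)^m$ cycles of length $2m+1$. Wang, Gy\H{o}ri, and He \cite{WGH} solved the planar problem exactly when all shorter odd cycles are forbidden.

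Savery \cite[Question 4]{Sav45} asked for the value of $f_I(n,C_k,\Sigma)$ for all $k$ and all surfaces other than the sphere. Its order of magnitude is $n^m$, by results of Huynh, Joret, and Wood \cite{HJW} and Liu \cite{Liu}, and triangles are treated in detail in \cite{HJW}. We find the leading constant in all the remaining cases.

Let $h(\Sigma)$ be the largest $h$ such that $K_h$ embeds in $\Sigma$. If $\Sigma$ has Euler genus $g$, then $h(\Sigma)=\floor{(7+\sqrt{1+24g})/2}$, except that $h=6$ for the Klein bottle \cite{Ringel}. Define
\[
c_k(\Sigma)=\begin{cases}\frac12&\text{if $k=4$,}\\[2pt] \frac{h(\Sigma)-2}{2(h(\Sigma)-1)}&\text{if $k=5$,}\\[2pt] m^{-m}&\text{if $k\geq6$.}\end{cases}
\]

\begin{theorem}\label{main}
For every $k\geq4$ and every surface $\Sigma$,
\[f_I(n,C_k,\Sigma)=(c_k(\Sigma)+o(1))n^m.\]
More generally, if $\Sigma_n$ is a surface of Euler genus $g_n$ for each $n$, then $f_I(n,C_k,\Sigma_n)=(c_k(\Sigma_n)+o(1))n^m$ if and only if $g_n=o(n^{2m/k})$.
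\end{theorem}

The condition on the genus is $g_n=o(n)$ for even $k$, and $g_n=o(n^{1-1/k})$ for odd $k$. For 5-cycles the constant is $\frac13$ on the sphere, $\frac25$ on the projective plane and the Klein bottle, and $\frac5{12}$ on the torus. For odd $k\geq7$, by contrast, no surface improves on $F_{n,k}$ to leading order.

For even cycles we can be much more precise. Let $b_m(n)$ be the largest product of $m$ non-negative integers with sum $n-m$. For $m\geq3$ this is the number of induced $2m$-cycles in $F_{n,2m}$.

\begin{theorem}\label{even}
For every even $k=2m\geq6$ and every surface $\Sigma$ there is an integer $\gamma_k(\Sigma)$ such that $f_I(n,C_k,\Sigma)=b_m(n)+\gamma_k(\Sigma)$ for all large $n$. This integer is $0$ for the sphere, and is $\Theta(g^m)$ as the Euler genus $g$ of $\Sigma$ tends to infinity.
\end{theorem}

The main step towards Theorem \ref{main} is a sharp inequality for weighted paths whose two ends form the only adjacent pair in an auxiliary graph (Lemma \ref{chains}). It holds for \emph{every} auxiliary graph, and this is why the surface plays no part when $k\geq7$ is odd. The idea of passing to weights on pairs of high-degree vertices is due to Cox and Martin \cite{CM}, and it was adapted to odd cycles in \cite{HMW}. We also use the averaged greedy count of \cite{KNV} and, as in \cite{Lv}, the first-order conditions at an optimal weighting. In our setting the greedy count is not tight from every starting point. We therefore restrict the starting points, and recover the resulting loss by comparing two independent random paths.

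We do not determine the lower-order terms for odd $k$, and there the genus has a larger effect than in Theorem \ref{even}. To see this, take a blow-up of $C_{2m}$ with $m\geq3$. Replace the class joined to $x$ and $y$ by a path whose vertices are joined alternately to $x$ and to $y$. The graph is still planar, and each handle allows one more edge between the neighbours of $x$ and of $y$ on this path. So on a surface with $t$ handles we obtain $b_m(n-1+t)$ induced $(2m+1)$-cycles, against $b_m(n-1)$ in $F_{n,2m+1}$.

\begin{question}
For odd $k$, is $f_I(n,C_k,\Sigma)=c_k(\Sigma)n^m+O(n^{m-1})$ for every surface $\Sigma$? If so, how does the second term depend on $\Sigma$?
\end{question}

\subsection{Notation and organisation of the paper}
Graphs are finite and simple, and logarithms are natural. Implicit constants depend only on $k$ unless stated otherwise. We write $\one[\cdot]$ for the indicator of a statement. If a cycle $C$ meets a vertex set $B$, then the \emph{runs} of $C$ with respect to $B$ are the components of $C-B$.

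A \emph{weighting} of a set $V$ is a non-negative function $w$ on the unordered pairs from $V$. For a set $A$ of pairs we write $w(A)$ for the sum of their weights and $\pi(A)$ for the product. The total weight is $|w|$. Paths and cycles on $V$ are identified with their sets of consecutive pairs.

In Section \ref{sec:main} we state three key lemmas and deduce Theorem \ref{main}. The lemmas are proved in Sections \ref{sec:red} and \ref{sec:ineq}, and Theorem \ref{even} is proved in Section \ref{sec:even}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Preliminaries}
We use the following standard facts about a surface $\Sigma$ of Euler genus $g$ (see \cite{MT}).
\begin{enumerate}[label=(S\arabic*)]
\item\label{euler} The graphs which embed in $\Sigma$ are closed under taking minors. Such a graph on $v$ vertices has at most $3(v+g)$ edges, and at most $2(v+g)$ if it is triangle-free.
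\item\label{handles} A graph which can be made planar by deleting at most $(g-2)/2$ edges embeds in $\Sigma$, since each deleted edge can be given its own handle.
\end{enumerate}

\begin{lemma}\label{three}
Let $G$ embed in a surface of Euler genus $g$ and let $B\subseteq V(G)$. A family of disjoint connected subgraphs of $G-B$, each having at least three neighbours in $B$, has at most $2(|B|+g)$ members.
\end{lemma}
\begin{proof}
Contracting the $p$ members gives a bipartite minor with $p+|B|$ vertices and at least $3p$ edges. Now apply \ref{euler}.
\end{proof}

\subsection{Three key lemmas}
The first lemma shows that almost all induced $k$-cycles have a simple form.

\begin{lemma}\label{reduction}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex graph which embeds in a surface of Euler genus $g\leq\delta n$. Then there is a set $B\subseteq V(G)$, and for each pair $xy$ from $B$ there are a set $M(xy)$ of vertices and a set $R(xy)$ of edges of $G-B$, such that
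\begin{enumerate}[label=(\roman*)]
\item the neighbours in $B$ of each vertex of $M(xy)$ are exactly $x$ and $y$,
\item $\sum_{xy}(|M(xy)|+|R(xy)|)\leq(1+\varepsilon)n$, and
\item all but $\varepsilon n^m+O(g^{k/2})$ of the induced $k$-cycles of $G$ are \emph{standard}: they have exactly $m$ runs with respect to $B$, and each run lying between $x$ and $y$ is a vertex in $M(xy)$ or an edge in $R(xy)$.
\end{enumerate}
\end{lemma}

The second lemma is the inequality of Lv et al.\ \cite{Lv}, in a form which also gives stability.

\begin{lemma}\label{cycles}
Let $m\geq3$, let $w$ be a weighting of a finite set with $|w|\leq m$, and let $\Lambda=\sum_C\pi(C)$, summed over all $m$-cycles on the set. If $\Lambda>0$, then some $m$-cycle $C$ has $\pi(C)\geq\Lambda^m$. In particular $\Lambda\leq1$.
\end{lemma}

The third lemma handles odd cycles.

\begin{definition}
An \emph{$m$-chain} of a graph $J$ is a sequence $x_0x_1\dots x_m$ of distinct vertices, considered up to reversal, such that $x_0x_m$ is the only edge of $J$ among these vertices. Its \emph{links} are the pairs $x_{i-1}x_i$. For a weighting $w$ of $V(J)$ we put $\Lambda_m(J,w)=\sum_P\pi(P)$, summed over all $m$-chains $P$.
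\end{definition}

\begin{lemma}\label{chains}
If $m\geq3$, then $\Lambda_m(J,w)\leq(|w|/m)^m$ for every graph $J$ and every weighting $w$ of $V(J)$.
\end{lemma}

\subsection{Proof of Theorem \ref{main} given the key lemmas}
\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the second statement. Suppose first that $g_n=o(n^{2m/k})$, so that $g_n=o(n)$ and $g_n^{k/2}=o(n^m)$. Write $h=h(\Sigma_n)$.

For the lower bound we use $K_{2,n-2}$ when $k=4$ and $F_{n,k}$ when $k\geq6$. When $k=5$, embed $K_h$ with vertices $v,u_1,\dots,u_{h-1}$. Replace each edge $vu_i$ by parallel paths of length two, sharing the $n-h$ new vertices evenly among these edges. Two new vertices on different edges lie in a common induced 5-cycle. As $h=o(n)$, this gives $(c_5(\Sigma_n)-o(1))n^2$ such cycles.

For the upper bound, fix $\varepsilon>0$ and apply Lemma \ref{reduction} to an $n$-vertex graph $G$ embedded in $\Sigma_n$. Put $\mu(xy)=|M(xy)|$. It is enough to show that there are at most $c_k(\Sigma_n)((1+\varepsilon)n)^m$ standard cycles.

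If $k$ is even, a standard cycle alternates between $B$ and its complement. For $k=4$ there are at most $\sum_{xy}\binom{\mu(xy)}2\leq\frac12|\mu|^2$ of them. For $k\geq6$ there are at most $(|\mu|/m)^m$, by Lemma \ref{cycles} and homogeneity.

Now let $k$ be odd. Form $J$ from $G[B]$ as follows. For each pair $xy$ from $B$, ordered arbitrarily, add a new vertex $z_{xy}$ adjacent only to $y$. Set $w(xy)=\mu(xy)$ and $w(xz_{xy})=|R(xy)|$, and give all other pairs weight zero. Then $|w|\leq(1+\varepsilon)n$.

A standard cycle is of one of two kinds. If all its runs are single vertices, then it has $m+1$ vertices in $B$, and since the cycle is induced they form an $m$-chain of $J$. Otherwise exactly one run is an edge, say in $R(xy)$, and the cycle has $m$ pairwise non-adjacent vertices in $B$. Listing these from $x$ to $y$ and placing $z_{xy}$ in front again gives an $m$-chain. In both cases the cycle is determined by the chain together with one choice, from $w(e)$ possibilities, for each link $e$. So there are at most $\Lambda_m(J,w)$ standard cycles, and for $k\geq7$ we are done by Lemma \ref{chains}.

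For $k=5$, let $\Gamma$ be the graph whose vertices are the pairs of positive weight, with two pairs adjacent if they are the links of a 2-chain. Consider a clique of size $r\geq3$ in $\Gamma$. Its pairs intersect one another. They cannot form a triangle, since each would then be both a link and an edge of $J$. So they are $vu_1,\dots,vu_r$, where the $u_i$ are pairwise adjacent in $J$. A new vertex has degree one in $J$ and lies in at most one pair of positive weight, so all these vertices are in $B$. Taking one vertex from each $M(vu_i)$, we find a subdivision of $K_{r+1}$ in $G$. Hence $\Gamma$ has clique number at most $h-1$, where we use $h\geq4$. The Motzkin--Straus theorem \cite{MS} now gives
\[\Lambda_2(J,w)\leq\frac12\Big(1-\frac1{h-1}\Big)|w|^2=c_5(\Sigma_n)|w|^2.\]

Conversely, suppose that $g_n\geq\delta n^{2m/k}$ for some $\delta>0$ and infinitely many $n$. For such $n$, blow up every vertex of $C_k$ to a set of size $s=\lfloor(\delta n^{2m/k}/4k)^{1/2}\rfloor$. This graph has $o(n)$ vertices, at most $g_n/4$ edges, and at least $cn^m$ induced $k$-cycles, where $c=c(k,\delta)>0$. On the remaining vertices place the lower-bound construction above. If $k=5$, build it from a fixed complete graph $K_r$ with $\frac{r-2}{2(r-1)}>\frac12-\frac c2$. It then becomes planar after boundedly many edges are deleted. By \ref{handles} the union embeds in $\Sigma_n$ for large $n$, and it has at least $(c_k(\Sigma_n)+\frac c2-o(1))n^m$ induced $k$-cycles.
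\end{proof}

\section{Proof of Lemma \ref{reduction}}\label{sec:red}

A single edge can lie in a positive proportion of all the odd cycles, so we cannot simply discard a small set of edges. We use the following lemma instead.

\begin{lemma}\label{sparse}
Let $G$ be an $n$-vertex graph which embeds in a surface of Euler genus $g\leq n$, and let $F\subseteq E(G)$. Then $O((|F|+g)n^{m-1}+g^{k/2})$ of the $k$-cycles of $G$ have two consecutive edges in $F$.
\end{lemma}
\begin{proof}
The graph has at most $6n$ edges. Let $C$ be such a cycle, and let $y$ be a vertex whose two edges in $C$ lie in $F$. If $k$ is even, then $C$ is determined up to $O(1)$ choices by a perfect matching of $C$, and the matching edge at $y$ lies in $F$. This gives $O(|F|n^{m-1})$ cycles.

Let $k$ be odd. Any set of edges covering $v$ vertices has size at most $3v+3g$. By the defect form of Hall's theorem, all edges outside a set $X$ of size at most $3g$ can be assigned to one of their endpoints, with at most three assigned to each vertex. Direct each such edge away from that endpoint.

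A graph with $e$ edges and adjacency eigenvalues $\lambda_i$ has at most $\sum_i\lambda_i^k\leq(\sum_i\lambda_i^2)^{k/2}=(2e)^{k/2}$ cycles of length $k$. So $O(g^{k/2})$ cycles have all their edges in $X$. Any other $C$ contains a directed edge, say from $a$ to $b$. There are at most three choices for $b$ given $a$, so $C$ is determined up to $O(1)$ choices by the perfect matching of the path $C-b$. If we can choose $b\neq y$, this matching contains an edge of $F$. If we cannot, every directed edge of $C$ ends at $y$, and the matching lies in $X$. The bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
Let $\eta>0$ be small compared with $\varepsilon$. Put $L=D_0=\lceil1/\eta\rceil$ and $D_{i+1}=D_i^2$, and take $\delta=D_L^{-2}$. The degrees of $G$ sum to at most $12n$. So for some $D=D_i$ with $i<L$, the degrees lying in $(D,D^2]$ sum to at most $12\eta n$. Let $B$ be the set of vertices of degree greater than $D^2$. Then
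\[\beta:=|B|+g\leq13n/D^2.\]

Among the vertices of degree at most $D$, take a maximal family of disjoint connected sets, each having at most three vertices and at least three neighbours in $B$. By Lemma \ref{three} it has at most $2\beta$ members. Let $Y$ consist of their vertices and the vertices with degree in $(D,D^2]$. Call the vertices outside $B\cup Y$ \emph{small}. By maximality,
\begin{equation}\label{twohubs}
\text{a connected set of at most three small vertices has at most two neighbours in $B$.}
\end{equation}

Let $F$ be the set of edges which meet $Y$ or lie inside $B$. Then $|F|\leq12\eta n+6\beta D+3\beta=O(\eta n)$. By Lemma \ref{sparse}, all but $O(\eta n^m+g^{k/2})$ of the $k$-cycles avoid $Y$ and have no three consecutive vertices in $B$.

Consider these remaining cycles. At most $nD^{k-1}$ of them avoid $B$. One with $r$ runs can be specified by choosing a vertex in each run, after which every further vertex is a neighbour of a small vertex already chosen. So there are $O(D^kn^r)$ with $r$ runs. Since $m\geq2$ and $D$ is bounded, all but $o(n^m)$ have exactly $m$ runs. Each run of such a cycle has one or two vertices.

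Let $M(xy)$ be the set of small vertices whose neighbours in $B$ are exactly $x$ and $y$. Let $U$ be the set of small vertices $a$ with exactly one neighbour in $B$, and call this neighbour $\sigma(a)$. Let $R(xy)$ be the set of edges $ab$ inside $U$ with $\{\sigma(a),\sigma(b)\}=\{x,y\}$. By \eqref{twohubs}, a one-vertex run between $x$ and $y$ lies in $M(xy)$, and a two-vertex run of an induced cycle between $x$ and $y$ lies in $R(xy)$. This proves (i) and (iii).

For (ii), let $R=\bigcup_{xy}R(xy)$, and consider the graph on $U\cup B$ with edge set $R\cup\{a\sigma(a):a\in U\}$. It has no triangle meeting $B$, because $\sigma$ differs at the two ends of each edge of $R$. It has no triangle inside $U$, by \eqref{twohubs}. So \ref{euler} gives $|R|+|U|\leq2(|U|+|B|+g)$, that is, $|R|\leq|U|+2\beta$. The sets $M(xy)$ and $U$ are pairwise disjoint, so the sum in (ii) is at most $n+2\beta\leq(1+\varepsilon)n$.
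\end{proof}

\section{Proofs of Lemmas \ref{cycles} and \ref{chains}}\label{sec:ineq}

We begin with cycles, where the argument follows \cite{KNV}.

\begin{proof}[Proof of Lemma \ref{cycles}]
Let $C$ be an $m$-cycle with $\pi(C)>0$, and label it $h_0h_1\dots h_{m-1}$ in one of the $2m$ possible ways. For $2\leq i\leq m-1$, let $A_i$ be the set of pairs containing $h_{i-1}$ and none of $h_0,\dots,h_{i-2}$. Let $A_m=\{h_{m-1}h_0\}$.

Choose an ordered first pair $(u,v)$ with probability $w(uv)/2m$. Then choose each subsequent pair from the corresponding set $A_i$, with probability proportional to its weight. This process produces the given labelled cycle with probability $\frac{\pi(C)}{2m}\prod_{i=2}^mw(A_i)^{-1}$. These probabilities sum to at most 1. So for some $C$ the average of $\prod_iw(A_i)^{-1}$ over the labellings is at most $1/\Lambda$, and the AM--GM inequality gives
\[2m\log\Lambda\leq\sum_{\text{labellings}}\ \sum_{i=2}^m\log w(A_i)\leq2\log\pi(C)+\sum_{\text{labellings}}\ \sum_{i=2}^{m-1}(w(A_i)-1).\]

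The sets $A_2,\dots,A_{m-1}$ are disjoint. A pair containing two vertices of $C$ lies in none of them when $h_0$ is one of these vertices. A pair containing exactly one vertex of $C$ lies in none of them when that vertex is $h_0$ or $h_{m-1}$. A pair disjoint from $C$ never lies in them. So each pair is counted for at most $2m-4$ labellings, and the last sum is at most $(2m-4)|w|-2m(m-2)\leq0$. Hence $\Lambda^m\leq\pi(C)$, and $\pi(C)\leq1$ by the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chains}]
In this proof adjacency refers to $J$, and a chain is an $m$-chain. We may assume that $|w|=m$, that $w$ maximises $\Lambda=\Lambda_m(J,w)$ subject to this, and that $\Lambda>0$. We must show that $\Lambda\leq1$.

Choose a random chain $P$ with probability $\pi(P)/\Lambda$. At a maximum, the partial derivatives of $\Lambda$ with respect to the positive weights are all equal. By Euler's identity for homogeneous polynomials their common value is $\Lambda$. Thus
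\begin{equation}\label{lagrange}
\Pr(e\in P)=w(e)\quad\text{for every pair $e$.}
\end{equation}
In particular, edges of $J$ have weight zero.

The \emph{ends} of a chain $P=x_0\dots x_m$ are $x_0$ and $x_m$, and its other vertices are \emph{inner}. An inner vertex has no neighbour in $P$. The links $x_0x_1$ and $x_{m-1}x_m$ are \emph{end links}, and the other links are \emph{inner}. A \emph{substitute} for $x_0x_1$ is a pair $zx_1$ such that $zx_1\dots x_m$ is a chain. Substitutes for $x_{m-1}x_m$ are defined symmetrically. Note that each end link is a substitute for itself. A pair \emph{touches} a vertex $x$ if it contains $x$ or a neighbour of $x$.

\medskip\noindent\textbf{Exploring a chain.}
A \emph{root} of $P$ is an ordered pair $(u,v)$ such that $uv$ is a link and $u$ is inner. There are $2(m-1)$ roots. Given a root, close $P$ into a cycle using the edge $x_0x_m$, and walk round this cycle starting with the step from $u$ to $v$. Let $f_1=uv,f_2,\dots,f_m$ be the links in the order met, and let $h_i$ be the vertex of $f_i$ which is reached second.

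For $2\leq i\leq m-1$, let $A_i$ be the set of pairs which touch $h_{i-1}$ and none of $u,h_1,\dots,h_{i-2}$. Let $A_m$ be the set of pairs containing $u$ which, together with $f_1,\dots,f_{m-1}$, form the links of a chain. Thus $A_m=\{f_m\}$ if $f_m$ is inner, and otherwise $A_m$ is the set of substitutes for $f_m$.

The only links touching $h_j$ are $f_j$ and $f_{j+1}$, and the only links touching $u$ are $f_1$ and $f_m$. Hence $f_i\in A_i$ for all $i\geq2$. Also, for $2\leq i\leq m-1$, the vertex $h_i$ is the unique vertex of $f_i$ which is neither equal nor adjacent to $h_{i-1}$. So $A_i$ is determined by $(u,v)$ and $f_2,\dots,f_{i-1}$. Finally, the sets $A_2,\dots,A_m$ are pairwise disjoint. Let $L=L(P,u,v)$ be the set of pairs in none of them, and call these pairs \emph{lost}.

Fix an ordered pair $(u,v)$ with $w(uv)>0$. Let $q$ be the probability that $u$ is inner, given that $uv\in P$. Let $r(u,v)$ be the total weight of the pairs other than $uv$ which contain $u$. Suppose that $q>0$, and write $\E_{uv}$ for expectation given that $(u,v)$ is a root of $P$.

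Choosing each $f_i$ from $A_i$ with probability proportional to its weight shows that
\[\sum\ \prod_{i=2}^m\frac{w(f_i)}{w(A_i)}\leq1,\]
where the sum is over the chains of positive weight with root $(u,v)$. By \eqref{lagrange}, the conditional probability of such a chain is $\prod_{i=2}^mw(f_i)/(q\Lambda)$. So Jensen's inequality gives
\[\log(q\Lambda)\leq\E_{uv}\sum_{i=2}^m\log w(A_i).\]

For $i<m$ we use $\log t\leq t-1$. For $i=m$ we have $w(A_m)\leq r(u,v)$. Putting $\alpha=\min\{1,r(u,v)\}$, and noting that $\log t-t$ increases up to $t=1$ and then decreases, we get $\log w(A_m)\leq w(A_m)+\log\alpha-\alpha$. Since $\sum_iw(A_i)=m-w(L)$, it follows that
\[\log(q\Lambda)\leq\E_{uv}[1-w(L)]+\log\alpha+1-\alpha.\]
Multiplying by $q$ and using $q\log(\alpha/q)\leq\alpha-q$, we obtain
\begin{equation}\label{onepair}
q\log\Lambda\leq q\,\E_{uv}[1-w(L)]+(1-q)\,r(u,v).
\end{equation}
This also holds when $q=0$, with the first term on the right omitted.

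Now multiply \eqref{onepair} by $w(uv)=\Pr(uv\in P)$ and sum over ordered pairs. This gives
\begin{equation}\label{summed}
2(m-1)\log\Lambda\leq\E\Big[\sum_{\text{roots of }P}(1-w(L))+r(x_0,x_1)+r(x_m,x_{m-1})\Big].
\end{equation}
For a pair $f$, let $\ell_P(f)$ be the number of roots of $P$ for which $f$ is lost. Let $\chi_P(f)$ be 1 if $f$ contains an end of $P$ and is not a link of $P$, and 0 otherwise. Define the \emph{score}
\[s_P(f)=2-\ell_P(f)+\chi_P(f).\]
As $|w|=m$ and $w(x_0x_m)=0$, the quantity in square brackets in \eqref{summed} equals $\sum_fw(f)s_P(f)-2$. So if $Q$ is an independent copy of $P$, then by \eqref{lagrange},
\begin{equation}\label{twochains}
2(m-1)\log\Lambda\leq\E\sum_{f\in Q}s_P(f)-2.
\end{equation}

\medskip\noindent\textbf{Comparing two chains.}
Let $i_P(f)$ be the number of inner vertices of $P$ touched by $f$.

\begin{claim}\label{scores}
Let $P$ be a chain and $f$ a pair.
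\begin{enumerate}[label=(\alph*)]
\item If $f$ is an inner link of $P$, then $s_P(f)\leq0$.
\item If $f$ is a substitute for an end link of $P$, then $s_P(f)\leq1$.
\item Otherwise, $s_P(f)\leq2-2\max\{1,i_P(f)\}+\chi_P(f)$.
\end{enumerate}
In particular $s_P(f)\leq1$, and if $s_P(f)>0$ then $f$ is a substitute or contains an end of $P$.
\end{claim}
\begin{proof}
A pair touching $u$ is lost for the root $(u,v)$ unless it lies in $A_m$. So an inner link $uv$ is lost for both $(u,v)$ and $(v,u)$. A substitute for $x_0x_1$ is lost for $(x_1,x_0)$, because there $f_m=x_1x_2$ is inner. Here we use $m\geq3$. In both cases $\chi_P(f)=0$, and this proves (a) and (b).

In case (c), $f$ never lies in $A_m$, so it is lost for both roots at each inner vertex it touches. If it touches no inner vertex, it is lost for $(x_1,x_2)$ and $(x_{m-1},x_{m-2})$, since for these roots $h_1,\dots,h_{m-2}$ are all inner.
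\end{proof}

\begin{claim}\label{pairs}
Any two chains $P$ and $Q$ satisfy $\sum_{f\in Q}s_P(f)+\sum_{f\in P}s_Q(f)\leq4$.
\end{claim}
\begin{proof}
For an end $b$ of either chain, write $b^*$ for the other end of that chain and $b'$ for the inner vertex next to $b$. A vertex which is an end of both chains is treated separately for each. Suppose an end $b$ of $P$ is adjacent to an inner vertex of $Q$. Then $b\notin V(Q)$, and $bb'$ is neither a link of $Q$ nor a substitute for one. So Claim \ref{scores}(c) gives
\begin{equation}\label{endscore}
s_Q(bb')\leq2-2i_Q(bb')+\one[b'\text{ is an end of }Q].
\end{equation}
The same holds with $P$ and $Q$ exchanged.

\medskip\noindent\textbf{Case 1:} an end $a$ of $P$ is inner in $Q$, and an end $y$ of $Q$ is inner in $P$.

Then $a^*\notin V(Q)$ and $y^*\notin V(P)$. No vertex of $Q$ is adjacent to $a$, so no link of $Q$ is a substitute for the end link of $P$ at $a^*$. Hence a link of $Q$ with positive score is one of the two links containing $a$, or is a substitute $za'$ for $aa'$ with $z\neq a$. Let $t\leq2$ be the number of links of the second kind. Then $\sum_{f\in Q}s_P(f)\leq2+t$. Symmetrically, $\sum_{f\in P}s_Q(f)\leq2+\tilde t$ for the corresponding number $\tilde t\leq2$. In this last bound we allow 1 for each link containing $y$, 1 for each of the $\tilde t$ substitutes, and 0 for every other link.

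Suppose that $t\geq1$, and let $za'$ be such a link. The vertex $z$ lies outside $P$, is adjacent to $a^*$, and is adjacent to no inner vertex of $P$. So $z$ is neither $y$ nor $y^*$, and it is therefore inner in $Q$. The end link of $P$ at $a^*$ now touches the two inner vertices $a$ and $z$ of $Q$. By \eqref{endscore}, its score is at least 2 less than we allowed for it. The same applies with $P$ and $Q$ exchanged, so the total is at most
\[4+(t-2\cdot\one[t\geq1])+(\tilde t-2\cdot\one[\tilde t\geq1])\leq4.\]

\medskip
For the remaining cases we need some more notation. For an end $b$ of $P$, let $p(b)$ be the number of inner links of $Q$ which contain $b^*$ or are substitutes for the end link of $P$ at $b^*$. Let $d(b)$ be the number of inner vertices of $Q$ adjacent to $b$, and put
\[\xi(b)=p(b)+s_Q(bb')-1.\]
Make the same definitions for the ends of $Q$. By Claim \ref{scores}, the total to be bounded is at most $4+\sum_b\xi(b)$, summed over the four ends. So it suffices to show that $\sum_b\xi(b)\leq0$.

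Call a vertex \emph{deep} in a chain if it lies in two inner links. Each link counted by $p(b)$ contains an inner vertex $z$ of $Q$ adjacent to $b$, where either $z=b^*$ or the link joins $z$ to $(b^*)'$. Hence
\begin{equation}\label{pbound}
p(b)\leq d(b)+\one[b^*\text{ is deep in }Q].
\end{equation}
If $d(b)=0$, then $p(b)=0$ and $\xi(b)\leq0$. If $d(b)\geq1$, then \eqref{endscore} applies with $i_Q(bb')\geq d(b)$. Either way,
\begin{equation}\label{xibound}
\xi(b)\leq\one[b^*\text{ is deep in }Q]+\one[b'\text{ is an end of }Q].
\end{equation}

\medskip\noindent\textbf{Case 2:} no end of either chain is inner in the other.

All four values of $\xi$ are at most 0, by \eqref{xibound}.

\medskip\noindent\textbf{Case 3:} an end $a$ of $P$ is inner in $Q$, but no end of $Q$ is inner in $P$.

Up to symmetry this is the only case left. We have $a^*\notin V(Q)$. So \eqref{xibound} gives $\xi(a^*)\leq\one[a\text{ is deep in }Q]$, and $\xi(y)\leq\one[y'=a]$ for each end $y$ of $Q$. As $m\geq3$, exactly one of these three indicators equals 1. Also $d(a)=0$, so $\xi(a)=s_Q(aa')-1\leq0$. We are therefore done unless $s_Q(aa')=1$.

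Suppose that $s_Q(aa')=1$. The pair $aa'$ contains no end of $Q$, so it is a substitute for an end link $yy'$ of $Q$. Since $a$ is inner in $Q$, we have $y'=a$, and $a'$ is adjacent to $y^*$. Now only $\xi(y)$ can be positive, and $\xi(y)\leq1$. If $p(y)=0$, then $\xi(y)\leq0$ and we are done.

Otherwise some inner link of $P$ is counted by $p(y)$. It cannot contain $y^*$, so it is a substitute for the end link of $Q$ at $y^*$. It follows that $(y^*)'$ is an inner vertex of $P$. This vertex is not adjacent to $y^*$, so the end link at $y^*$ touches at least $d(y^*)+1$ inner vertices of $P$. Moreover $d(y^*)\geq1$, since $a'$ is adjacent to $y^*$. By \eqref{endscore} and \eqref{pbound},
\[\xi(y^*)\leq d(y^*)+2-2(d(y^*)+1)-1\leq-2.\]
So $\sum_b\xi(b)\leq0$ in this case too.
\end{proof}

Since $P$ and $Q$ are independent and identically distributed, Claim \ref{pairs} gives $\E\sum_{f\in Q}s_P(f)\leq2$. Hence $\log\Lambda\leq0$ by \eqref{twochains}, and the lemma is proved.
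\end{proof}

\section{Proof of Theorem \ref{even}}\label{sec:even}

Let $k=2m\geq6$, and let $\Sigma$ have Euler genus $g$. Suppose that $G$ embeds in $\Sigma$ and that $X=\{x_1,\dots,x_m\}\subseteq V(G)$, with subscripts taken modulo $m$. Let $S_i$ be the set of vertices outside $X$ whose neighbours in $X$ are exactly $x_i$ and $x_{i+1}$. Put $S=\bigcup_iS_i$ and $Z=V(G)\setminus(X\cup S)$. Call a cycle \emph{internal} if it lies in a single $S_i$, and call an edge \emph{crossing} if it joins two different sets $S_i$.

\begin{lemma}\label{local}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each vertex outside $X$ has $O(g+1)$ neighbours in $S$.
\item If $Z\subseteq W\subseteq V(G)\setminus X$, then $O(|W|+g+1)$ vertices lie within distance $k$ of $W$ in $G-X$.
\item The internal $k$-cycles together cover $O(g+1)$ vertices.
\end{enumerate}
\end{lemma}
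\begin{proof}
Let $W\subseteq V(G)\setminus X$, and apply \ref{euler} to the bipartite graph between $S\setminus W$ and $X\cup W$. Every vertex of $S$ has two neighbours in $X$, so at most $2(|W|+m+g)$ edges join $W$ to $S\setminus W$. This gives (i), and applying it $k$ times gives (ii).

For (iii), suppose that $S_i$ contains $p\geq2$ disjoint $k$-cycles. Joined to $x_i$ and $x_{i+1}$, they form a connected graph with $pk+2$ vertices and $3pk$ edges. It has a cellular embedding in a surface of Euler genus at most $g$. By Euler's formula, the face lengths $\ell$ satisfy $\sum(\ell-3)\leq3g$.

In the cyclic order at $x_i$, at least $p$ consecutive pairs of edges lead to different cycles. Each such pair is a corner of a face of length $\ell\geq4$, and such a face has at most $\ell/2\leq2(\ell-3)$ corners at $x_i$. So $p\leq6g$. A maximal family of disjoint internal $k$-cycles therefore covers a set $W$ of $O(g+1)$ vertices. Every internal $k$-cycle meets $W$, so (iii) follows from (ii) applied to $G-Z$.
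\end{proof}

\begin{definition}
The pair $(G,X)$ is a \emph{necklace} if $Z$ is empty, $X$ is independent, there are no crossing edges, and each $S_i$ contains a vertex of degree 2. Let $\gamma_k(\Sigma)$ be the largest number of internal induced $k$-cycles in a necklace which embeds in $\Sigma$.
\end{definition}

By Lemma \ref{local}(iii) and \ref{euler}, the internal $k$-cycles lie in a subgraph with $O(g+1)$ edges. So $\gamma_k(\Sigma)$ is finite, and is $O((g+1)^m)$. Placing a blow-up of $C_k$ with at most $(g-2)/2$ edges inside $S_1$ shows, by \ref{handles}, that $\gamma_k(\Sigma)=\Omega(g^m)$ for large $g$. On the sphere $\gamma_k(\Sigma)=0$. Indeed, a cycle in $S_i$, together with $x_i$, $x_{i+1}$, and a vertex of degree 2 in $S_i$, would give a $K_5$ minor.

\begin{proof}[Proof of Theorem \ref{even}]
From now on implicit constants may also depend on $\Sigma$. Call a $k$-cycle \emph{transversal} if it alternates between the vertices of $X$ and one vertex from each $S_i$.

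Take a necklace attaining $\gamma_k(\Sigma)$. Duplicating a vertex of degree 2 preserves embeddability. So for large $n$ we can enlarge the necklace to have $n$ vertices, with the sets $S_i$ as equal in size as possible. It then has at least $b_m(n)+\gamma_k(\Sigma)$ induced $k$-cycles.

For the upper bound, let $G$ be extremal, so that it has at least $(1-o(1))(n/m)^m$ induced $k$-cycles. Apply Lemma \ref{reduction} with $\varepsilon$ tending slowly to zero, and then apply Lemma \ref{cycles} with $w(xy)=m|M(xy)|/n$. We find an $m$-cycle $x_1\dots x_m$ whose weights have product $1-o(1)$ and sum at most $m$, so each of them is $1+o(1)$. Taking $X=\{x_1,\dots,x_m\}$, we have $|S_i|=(1+o(1))n/m$ for each $i$, and $z:=|Z|=o(n)$. Runs will be taken with respect to $X$. By Lemma \ref{local}(i), the graph $G[S]$ has bounded maximum degree, so there are $O(n)$ choices for a run inside $S$.

\begin{claim}\label{meetZ}
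The number of induced $k$-cycles meeting $Z$ is $O(z^2n^{m-2})$.
\end{claim}
\begin{proof}
Assume that $z\geq1$. By Lemma \ref{local}(ii), the vertices within distance $k$ of $Z$ in $G-X$ span a graph with $O(z)$ vertices and edges. So $O(z^m)$ of the $k$-cycles meet $Z$ and avoid $X$. Likewise, there are $O(z^{\lceil\ell/2\rceil})$ choices for a run with $\ell$ vertices which meets $Z$.

If a cycle has runs with $\ell_1,\ell_2,\dots$ vertices, then $\sum_j(\ell_j+1)\leq2m$, so $\sum_j\lceil\ell_j/2\rceil\leq m$. Hence there are $O(z^{m-r}n^r)$ cycles which meet both $X$ and $Z$ and have exactly $r$ runs inside $S$. This is enough when $r\leq m-2$.

If $r=m-1$, then the cycle contains $X$ and all its runs are single vertices. The runs in $S$ join $m-1$ of the pairs $x_ix_{i+1}$, so the last run joins the remaining pair. As the cycle is induced, that vertex has no other neighbour in $X$. It therefore lies in $S$, which is a contradiction.
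\end{proof}

A $k$-cycle avoiding $Z$ with $m$ runs is transversal, and there are $O(n^{m-1})$ other $k$-cycles avoiding $Z$. So $G$ has an induced transversal cycle, and $X$ is independent.

\begin{claim}\label{avoidZ}
At most $\prod_i|S_i|+\gamma_k(\Sigma)$ induced $k$-cycles avoid $Z$.
\end{claim}
\begin{proof}
By Lemma \ref{local}(iii), each $S_i$ has a vertex in no internal $k$-cycle. Delete $Z$, the crossing edges, and the edges joining these $m$ vertices to $S$. This gives a necklace, so at most $\gamma_k(\Sigma)$ induced $k$-cycles of $G$ are internal.

The two ends of a crossing edge together have at least three neighbours in $X$. Lemma \ref{three} bounds the size of a matching of crossing edges, and hence there are $O(1)$ crossing edges in all.

Let $C$ be an induced $k$-cycle avoiding $Z$ which is neither transversal nor internal. If $C$ avoids $X$, then it contains a crossing edge, and there are $O(1)$ such cycles. Otherwise $C$ has $|V(C)\cap X|\leq m-1$ runs, and so it has a run with at least two vertices. The first two vertices of any such run have different neighbourhoods in $X$. Thus the run contains a crossing edge, and there are $O(1)$ choices for it.

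If $C$ had $m-2$ runs consisting of a single vertex, then it would contain $m-1$ vertices of $X$, and its other run would have three vertices. The middle one of these has two neighbours in $X$, one of which is on $C$, and this gives a chord. So $C$ has at most $m-3$ runs consisting of a single vertex.

There are therefore $O(n^{m-3})$ such cycles $C$, and none at all if there is no crossing edge. On the other hand, a crossing edge is a chord of $\Omega(n^{m-2})$ of the $\prod_i|S_i|$ transversal cycles. The claim follows.
\end{proof}

Finally, $\prod_i|S_i|\leq b_m(n-z)\leq b_m(n)-(1-o(1))z(n/m)^{m-1}$, while $z^2n^{m-2}=o(zn^{m-1})$. By Claims \ref{meetZ} and \ref{avoidZ}, for large $n$ the graph $G$ has at most $b_m(n)+\gamma_k(\Sigma)$ induced $k$-cycles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} C.~Cox and R.~R. Martin. Counting paths, cycles, and blow-ups in planar graphs. \emph{Journal of Graph Theory}, \textbf{101}:521--558, 2022.

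\bibitem{Ghosh} D.~Ghosh, E.~Gy\H{o}ri, O.~Janzer, A.~Paulos, N.~Salia and O.~Zamora. The maximum number of induced $C_5$'s in a planar graph. \emph{Journal of Graph Theory}, \textbf{99}(3):378--398, 2022.

\bibitem{HS} S.~L. Hakimi and E.~F. Schmeichel. On the number of cycles of length $k$ in a maximal planar graph. \emph{Journal of Graph Theory}, \textbf{3}(1):69--86, 1979.

\bibitem{HMW} E.~Heath, R.~R. Martin and C.~Wells. The maximum number of odd cycles in a planar graph. \emph{Journal of Graph Theory}, \textbf{108}:745--780, 2025.

\bibitem{HJW} T.~Huynh, G.~Joret and D.~R. Wood. Subgraph densities in a surface. \emph{arXiv:2003.13777}.

\bibitem{KNV} D.~Kr\'al', S.~Norin and J.~Volec. A bound on the inducibility of cycles. \emph{Journal of Combinatorial Theory, Series A}, \textbf{161}:359--363, 2019.

\bibitem{Liu} C.-H. Liu. Homomorphism counts in robustly sparse graphs. \emph{arXiv:2107.00874}.

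\bibitem{LW} Z.~Liu and C.~Wu. A sharp asymptotic bound for odd cycles in planar graphs. \emph{arXiv:2608.13162}.

\bibitem{Lv} Z.~Lv, E.~Gy\H{o}ri, Z.~He, N.~Salia, C.~Tompkins and X.~Zhu. The maximum number of copies of an even cycle in a planar graph. \emph{arXiv:2205.15810}.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics}, \textbf{17}:533--540, 1965.

\bibitem{PG} N.~Pippenger and M.~C. Golumbic. The inducibility of graphs. \emph{Journal of Combinatorial Theory, Series B}, \textbf{19}(3):189--203, 1975.

\bibitem{Ringel} G.~Ringel. \emph{Map Color Theorem}. Springer, 1974.

\bibitem{Sav45} M.~Savery. Planar graphs with the maximum number of induced 4-cycles or 5-cycles. \emph{arXiv:2108.00526}.

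\bibitem{Sav6} M.~Savery. Planar graphs with the maximum number of induced 6-cycles. \emph{arXiv:2110.07319}.

\bibitem{WGH} Y.~Wang, E.~Gy\H{o}ri and Z.~He. The maximum number of odd cycles in planar graphs forbidding shorter odd cycles. \emph{arXiv:2607.09624}.

\end{thebibliography}
\end{document}
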